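\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\uns}{uns}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Signed voter models and unsatisfied cycles\\ beyond the integer lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andjel, Maillard and Mountford proved that a signed voter model on $\Z^3$ is ergodic exactly when the random walk traverses infinitely many unsatisfied cycles, and that this criterion is false on $\Z^d$ for $d\ge4$. We prove that on a vertex-transitive graph with the Liouville property the criterion is valid if and only if the volume growth is at most cubic. On transient graphs with uniformly polynomial volume growth and Green function decay, it is valid if and only if the spectral dimension is less than four. It is also valid on every nonamenable hyperbolic graph of bounded degree, so the Liouville hypothesis cannot be removed.

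\medskip\noindent
{\it MSC} 2020. Primary 60K35; Secondary 60J10, 60J45, 05C81.\\
{\it Key words and phrases.} Voter model, signed graph, random walk, Liouville property, transitive graph.
\end{abstract}

\section{Introduction}\label{S1}

We return to a question of Gantert, L\"owe and Steif \cite{GLS}: can the ergodicity of a signed voter model be read off from the cycles traced by one random walk? Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph with a root $o$. We write $d(x)$ for the degree, $|x-y|$ for the graph distance, $|x|=|x-o|$, and $B(x,r)$ for the closed ball. Given a \emph{sign function} $s\colon E\to\{-1,1\}$, the signed voter model $(\eta_t)$ is the process on $\{-1,1\}^V$ in which each site $x$, at rate one, picks a uniform neighbour $y$ and takes the spin $s(x,y)\eta_t(y)$. It is \emph{ergodic} if its law converges to one and the same equilibrium from every initial configuration.

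Let $X$ be the rate one simple random walk, $(\xi_k)$ its jump chain, $p_t(x,y)$ its transition function and $g(x,y)=\int_0^\infty p_t(x,y)\,dt$ its Green function. Let $X^{t,u}$ be the path between times $t$ and $u$, and $X^t=X^{0,t}$.

\begin{definition}
The sign $\sgn$ of a finite path is the product of the signs of its steps. An \emph{unsatisfied cycle} is a closed path, not necessarily simple, of sign $-1$. The walk \emph{traverses infinitely many unsatisfied cycles} if there are arbitrarily large $t$ for which some $X^{t,u}$ is an unsatisfied cycle.
\end{definition}

If this last event has probability $0$ or $1$ from one starting point, then it has the same probability from all of them. Its relevance comes from the duality formula
\begin{equation}\label{dual}
\E[\eta_t(x)]=\E^x\big[\sgn(X^t)\,\eta_0(X(t))\big].
\end{equation}

\begin{definition}
The \emph{cycle criterion holds} on $G$ if, for every $s$, the model is ergodic exactly when the walk a.s.\ traverses infinitely many unsatisfied cycles. It \emph{fails strongly} if for every $\epsilon>0$ there is an $s$ for which the model is ergodic, the walk a.s.\ traverses only finitely many unsatisfied cycles, and with $\P^o$-probability at least $1-\epsilon$ it traverses none.
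\end{definition}

The model with only negative edges goes back to Matloff \cite{Mat}, and independent signs on $\Z^d$ were treated by Saada \cite{Sa}. The criterion holds on recurrent graphs \cite{GLS}. Andjel, Maillard and Mountford \cite{AMM} (published as \cite{MM}) showed that infinitely many unsatisfied cycles always imply ergodicity, that the criterion holds on $\Z^3$, and that it fails on $\Z^d$ for $d\ge4$. We know of no later progress on this question; see \cite{AV} for a recent account of the model.

Our main result extends both lattice theorems. Recall that $G$ is \emph{Liouville} if its bounded harmonic functions are constant.

\begin{theorem}\label{T1}
Let $G$ be vertex-transitive and Liouville. If $|B(o,r)|=O(r^3)$, the cycle criterion holds on $G$. Otherwise it fails strongly.
\end{theorem}

This covers every transitive graph of subexponential growth \cite{KW}. It also covers many of exponential growth, such as the lamplighter graphs over $\Z$ and $\Z^2$.

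The same threshold appears without any symmetry. For $2\le\beta<\alpha$, call $G$ \emph{$(\alpha,\beta)$-regular} if it has bounded degree and, uniformly in $x,y\in V$ and $r\ge1$,
\begin{equation}\label{reg}
|B(x,r)|\asymp r^\alpha,\qquad g(x,y)\asymp(1+|x-y|)^{-\nu},\qquad\text{where }\nu=\alpha-\beta .
\end{equation}
The spectral dimension of such a graph is $2\alpha/\beta$. Bounded degree graphs roughly isometric to $\Z^d$, $d\ge3$, are $(d,2)$-regular \cite{Ba2}, and fractal graphs realize every pair $(\alpha,\beta)$ \cite{Ba1}.

\begin{theorem}\label{T2}
On an $(\alpha,\beta)$-regular graph the cycle criterion holds if $\alpha<2\beta$ and fails strongly if $\alpha\ge2\beta$.
\end{theorem}

One might hope to drop the Liouville hypothesis from Theorem \ref{T1}, at least for one-ended graphs. The next result, which applies for instance to regular tilings of hyperbolic space, rules this out.

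\begin{theorem}\label{T3}
The cycle criterion holds on every nonamenable Gromov hyperbolic graph $G$ of bounded degree. Moreover there is an $\ell=\ell(G)$ such that the model is ergodic if and only if the walk a.s.\ traverses infinitely many unsatisfied cycles of length at most $\ell$.
\end{theorem}

\begin{proposition}\label{P1}
For every transitive graph $H$, the cycle criterion fails strongly on $H\times\Z^4$.
\end{proposition}

So both behaviours occur among transitive graphs that are not Liouville. We do not classify those graphs. In particular we do not know whether ``Liouville'' can be replaced by ``amenable'' in Theorem \ref{T1}.

Two ideas are taken from \cite{AMM}: to measure the uncertainty of the sign across successive annuli, and to build counterexamples from patches of negative edges at widely separated scales. The main new difficulty is that a general transitive graph has no coordinates with which to draw a patch. We instead cut the graph into cells with a Poisson family of copies of a set of nearly minimal capacity, and give independent signs to the interfaces between cells. A short cycle can then be unsatisfied only where the boundaries of two copies come together. The walk rarely goes there, because points of the plane have zero capacity.

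Section \ref{S2} collects general tools. Sections \ref{S3} and \ref{S4} prove the two halves of Theorem \ref{T2}. Section \ref{S5} proves Theorem \ref{T1}, and Section \ref{S6} proves Theorem \ref{T3} and Proposition \ref{P1}. Positive constants $c,C$ may change from line to line.

\section{Signed harmonic functions and a gluing construction}\label{S2}

Put $Qf(x)=d(x)^{-1}\sum_{y\sim x}s(x,y)f(y)$ and $Q_t=e^{t(Q-I)}$, so that $Q_tf(x)=\E^x[\sgn(X^t)f(X(t))]$. Call $h$ \emph{$s$-harmonic} at $x$ if $Qh(x)=h(x)$. The following lemma is essentially known (see \cite{Mat}, \cite[Theorem 6.1]{GLS} and \cite{AMM}); we give a short proof.

\begin{lemma}\label{erg}
The following are equivalent:
\begin{itemize}
\item[(i)] the model is ergodic;
\item[(ii)] every bounded $s$-harmonic function on $V$ is zero;
\item[(iii)] $\sup_{|f|\le1}|Q_tf(x)|\to0$ as $t\to\infty$, for every $x$.
\end{itemize}
They are satisfied if the walk a.s.\ traverses infinitely many unsatisfied cycles.
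\end{lemma}

\begin{proof}
If $Qh=h$ and $|h|\le1$, then by \eqref{dual} initial laws with means $\pm h$ keep these means for all time. So (i) implies (ii).

Expanding $Q_t$ with Poisson weights gives $\|(Q-I)Q_t\|_{\infty\to\infty}\le2\max_ke^{-t}t^k/k!\to0$. Hence, if $|f_t|\le1$, every pointwise limit point of $Q_tf_t$ is $s$-harmonic. So (ii) implies (iii).

Assume (iii). Start annihilating random walks from a finite set $F$. Let $F_t$ be the occupied set at time $t$, $\Sigma_t$ the product of the signs of all jumps made by then, and $\tau<\infty$ the time of the last annihilation. The graphical construction gives $\E\prod_{x\in F}\eta_t(x)=\E[\Sigma_t\prod_{y\in F_t}\eta_0(y)]$. Letting the particles move independently after a time $T$, we find that for $t\ge T$ this is within $2\P(\tau>T)$ of $\E[\Sigma_T\prod_{y\in F_T}Q_{t-T}\eta_0(y)]$. As $t\to\infty$ the latter tends to $\E[\Sigma_T;F_T=\emptyset]$. So all moments have limits that do not depend on $\eta_0$, which gives (i).

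Finally, if $h\not\equiv0$ is bounded and $s$-harmonic, the martingale $\sgn(X^t)h(X(t))$ has a nonzero limit with positive probability. On that event all sufficiently late cycles have sign $1$.
\end{proof}

On a recurrent graph an unsatisfied cycle, if there is one, is traversed infinitely often. If there is none, the sign of a path from $o$ to $x$ is an $s$-harmonic function of $x$. This recovers the criterion for recurrent graphs.

Let now $G$ be transient. Call $s$ \emph{finite} if it has finitely many negative edges. The whole trajectory then has a sign $\sgn_s(X)$, and we put
\[
h_s(x)=\E^x[\sgn_s(X)],\qquad \uns(s)=\P^o(X\text{ traverses an unsatisfied cycle}).
\]
All our counterexamples come from the next statement.

\begin{proposition}\label{glue}
Let $G$ be transient and Liouville. Suppose there is a $\rho<1$ such that for every $\epsilon>0$ some finite $s$ satisfies $|h_s(o)|\le\rho$ and $\uns(s)\le\epsilon$. Then the cycle criterion fails strongly.
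\end{proposition}

\begin{proof}
We may require in addition that $s=1$ on any prescribed ball $B$. Indeed, for small $\epsilon$ each of the finitely many simple cycles in $B$ has sign $1$, since each is traversed with positive probability. So $s(x,y)=\sigma(x)\sigma(y)$ in $B$ for some $\sigma\colon B\to\{-1,1\}$. Extend $\sigma$ by $1$ and replace $s(x,y)$ by $\sigma(x)s(x,y)\sigma(y)$. This changes neither $\uns(s)$ nor $|h_s(o)|$.

We need two facts about a fixed finite $\bar s$.

(a) \emph{If $s_j$ are finite and equal to $1$ on balls increasing to $V$, then $h_{\bar ss_j}(x)-h_{\bar s}(x)h_{s_j}(o)\to0$ for every $x$.} Limit points of $h_{s_j}$ are bounded and harmonic, so $h_{s_j}(y)-h_{s_j}(o)\to0$ for all $y$. Also
\[
\big|h_{\bar ss_j}(x)-\E^x[\sgn_{\bar ss_j}(X^T)h_{s_j}(X(T))]\big|
\]
is at most twice the probability of crossing a negative edge of $\bar s$ after time $T$. Let $j\to\infty$ and then $T\to\infty$.

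(b) \emph{For each $k$ there is an $R$ such that, if $|h|\le1$ and $h$ is $\bar s$-harmonic on $B(o,R)$, then $|h|\le|h_{\bar s}|+1/k$ on $B(o,k)$.} If $h$ is $\bar s$-harmonic everywhere, then $\sgn_{\bar s}(X^t)h(X(t))$ converges, and hence so does $h(X(t))$. By the Liouville property the latter limit is a constant $a\in[-1,1]$, so $h=ah_{\bar s}$. The claim follows by compactness.

Fix $\epsilon$, and let $\bar s_0=1$ and $R_0=0$. Using (a), choose inductively a finite $s_k$, equal to $1$ on $B(o,R_{k-1}+1)$, such that $\uns(s_k)\le\epsilon2^{-k}$ and $\bar s_k=\bar s_{k-1}s_k$ satisfies
\[
|h_{\bar s_k}|\le\rho\,|h_{\bar s_{k-1}}|+1/k\quad\text{on }B(o,k).
\]
Then take $R_k>R_{k-1}$ as in (b) for $\bar s_k$ and $k$. Let $s=\prod_ks_k$. We have $h_{\bar s_k}\to0$ pointwise, and an $s$-harmonic function is $\bar s_k$-harmonic on $B(o,R_k)$. By (b) and Lemma \ref{erg}, the model with signs $s$ is ergodic.

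A cycle unsatisfied for $s$ is unsatisfied for some $s_k$, so $\uns(s)\le\epsilon$. By Borel--Cantelli only finitely many $k$ are involved a.s., and by transience none of them is involved at late times.
\end{proof}

We shall use standard potential theory \cite{LP}. Let $\cE(u)=\sum_{\{x,y\}\in E}(u(x)-u(y))^2$. For finite $F$, let $\capa(F)$ be the infimum of $\cE(u)$ over finitely supported $u$ with $u\ge1$ on $F$. Capacity is subadditive. There is a function $e_F\ge0$ supported on $F$ with
\begin{equation}\label{equil}
\begin{gathered}
\phi_F(x):=\P^x(X\text{ hits }F)=\sum_yg(x,y)e_F(y),\\
\capa(F)=\cE(\phi_F)=\sum_yd(y)e_F(y).
\end{gathered}
\end{equation}
Also $\cE(g(\cdot,z)\wedge a)\le d(z)a$ for $a>0$. The last tool is the usual logarithmic cutoff.

\begin{lemma}\label{cut}
For every $\epsilon>0$ there are $\lambda\in(0,1/8)$ and $\psi\colon\R^2\to[0,1]$ such that $\psi=1$ on $[-\lambda,\lambda]^2$, $\psi(z)=0$ for $|z|\ge1/4$, and
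\[
\int\psi(z)^2\,dz\le\epsilon,\qquad\int\big(\psi(p-z)-\psi(q-z)\big)^2dz\le\epsilon|p-q|^2\quad(p,q\in\R^2).
\]
\end{lemma}

\begin{proof}
Take $\psi(z)=1\wedge\big(\log(4|z|)/\log(8\lambda)\big)^+$. The last integral is at most $|p-q|^2\int|\nabla\psi|^2$, and $\int(\psi^2+|\nabla\psi|^2)\to0$ as $\lambda\to0$.
\end{proof}

\section{Graphs of dimension less than four}\label{S3}

We first prove the criterion under two hypotheses that need no bound on degrees. Let $o\in D_1\subset D_2\subset\cdots$ be finite connected sets exhausting $V$, such that the outer boundary $C_n$ of $D_n$ lies in $D_{n+1}$. Let $T_n$ be the exit time from $D_n$, and $H_n(x,y)=\P^x(X(T_n)=y)$. Suppose that for some $K$ and all $n$:
\begin{itemize}
\item[(H)] $H_{n+1}(x,y)\le KH_{n+1}(x',y)$ for $x,x'\in C_n$ and $y\in C_{n+1}$;
\item[(I)] for $x\in C_n$ and $z\in C_{n+4}$, a walk from $x$ stopped at $T_{n+1}$ and an independent walk from $z$ stopped at $T_{n+5}$ have a common vertex with probability at least $1/K$.
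\end{itemize}
Under $\P^o$ let $Z_n=X(T_n)$, with law $\pi_n$, and let $w_n=\sgn(X^{T_n,T_{n+1}})$. By (H),
\begin{equation}\label{har}
K^{-1}\pi_{n+1}(y)\le H_{n+1}(x,y)\le K\pi_{n+1}(y)\qquad(x\in C_n).
\end{equation}
Given $Z_n=y$ and $Z_{n+2}=z$, let $\tau_n(y,z)$ be a most likely value of $w_nw_{n+1}$, and let $m_n(y,z)$ be the probability of the other value. Put
\[
N_n=\E\,m_n(Z_n,Z_{n+2})=\P\big(w_nw_{n+1}\ne\tau_n(Z_n,Z_{n+2})\big).
\]
With Lemma \ref{erg}, the next two propositions show that (H) and (I) imply the cycle criterion. The first follows the argument of \cite{AMM}.

\begin{proposition}\label{div}
If $\sum N_n=\infty$, the walk a.s.\ traverses infinitely many unsatisfied cycles.
\end{proposition}

\begin{proposition}\label{conv}
If $\sum N_n<\infty$, the model is not ergodic.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{div}]
Condition on the sites visited during $[0,T_{n+2}]$ and $[T_{n+4},T_{n+5}]$, in order. If $X^{T_n,T_{n+1}}$ and $X^{T_{n+4},T_{n+5}}$ meet, they determine a cycle whose sign is a known multiple of $w_{n+2}w_{n+3}$. This cycle is unsatisfied with conditional probability at least $m_{n+2}(Z_{n+2},Z_{n+4})$.

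Let $J_z$ be the probability, given $X$, that a walk from $z$ stopped at $T_{n+5}$ meets $X^{T_{n+1}}$. Given the past at time $T_n$, with $Z_n=x$, an unsatisfied cycle is therefore traversed during $[T_n,T_{n+5}]$ with probability at least
\[
\sum_{y\in C_{n+2}}\sum_{z\in C_{n+4}}\E^x\big[H_{n+2}(X(T_{n+1}),y)\,J_z\big]\,H_{n+4}(y,z)\,m_{n+2}(y,z).
\]
By \eqref{har} and (I) this is at least $K^{-2}N_{n+2}$. Apply the conditional Borel--Cantelli lemma along a residue class modulo $5$ on which $\sum N_{n+2}$ diverges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conv}]
Let $X'$ be an independent copy of $X$, with associated variables $Z_n'$ and $w_n'$. Given $X$ and $X'$, sample independent signs $b_n$, where $b_n$ is distributed as the sign of a walk from $Z_n$ stopped at $T_{n+1}$ and conditioned to end at $Z'_{n+1}$.

By \eqref{har}, the law of $(Z_n,Z_{n+1},Z'_{n+2})$ is at most $K$ times that of $(Z_n,Z_{n+1},Z_{n+2})$. Given the respective triples, $(w_n,b_{n+1})$ and $(w_n,w_{n+1})$ have the same conditional law. Hence
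\[
\P\big(w_nb_{n+1}\ne\tau_n(Z_n,Z'_{n+2})\big)\le KN_n.
\]
Using the triple $(Z_n,Z'_{n+1},Z'_{n+2})$ we get the same bound for $b_nw'_{n+1}$. So $\P(w_nb_{n+1}\ne b_nw'_{n+1})\le2KN_n$.

Choose $m$ with $2K\sum_{n\ge m}N_n\le1/4$. Multiplying these identities, we see that for each $n>m$, with probability at least $3/4$,
\[
\sgn(X^{T_m,T_n})=b_mb_n\,w'_{m+1}\cdots w'_n .
\]
The conditional mean of the right side given $X$ is a function $F_n(Z_m,Z_n)$ with $|F_n|\le1$. Thus $\E[\sgn(X^{T_m,T_n})F_n(Z_m,Z_n)]\ge1/2$. As $C_m$ is finite, there is an $x\in C_m$ for which the function
\[
h_n(y)=\E^y\big[\sgn(X^{T_n})F_n(x,X(T_n))\big]
\]
satisfies $h_n(x)\ge1/2$ for infinitely many $n$. It is bounded by $1$ and $s$-harmonic on $D_n$. A subsequential limit violates (ii) of Lemma \ref{erg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} for $\alpha<2\beta$]
Let $g_D$ be the Green function of the walk killed on leaving $D$. We have $g_D(x,y)\ge g(x,y)-\sup_{w\notin D}g(w,y)$. So \eqref{reg} gives, for any $\alpha$ and $\beta$, an integer $M_0\ge2$ such that
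\begin{equation}\label{killed}
g_D(x,y)\ge\tfrac12g(x,y)\quad\text{if }r\ge1,\ x,y\in B(z,r),\ D\supset B(z,M_0r).
\end{equation}
Take $D_n=B(o,(4M_0)^n)$ and write $R=(4M_0)^n$.

Decomposing at the last visit to $B(o,4R)$ before $T_{n+1}$, we have for $x\in C_n$
\[
H_{n+1}(x,y)=\sum_{|w|=4R}g_{D_{n+1}}(x,w)\,a(w,y),
\]
where $a\ge0$ does not depend on $x$. Here $g_{D_{n+1}}(x,w)\asymp R^{-\nu}$ by \eqref{killed}. This proves (H).

For (I), let $L_w$ and $L'_w$ be the numbers of visits of the two walks to $w$, and put $J=\sum_{|w|\le R/2}L_wL'_w$. By \eqref{killed}, $\E J\ge cR^{\alpha-2\nu}$. For $|w|,|w'|\le R/2$,
\[
\E[L_wL_{w'}]\le g(x,w)g(w,w')+g(x,w')g(w',w)\le CR^{-\nu}(1+|w-w'|)^{-\nu},
\]
and likewise for $L'$. Since $\alpha<2\beta$ means $\alpha>2\nu$, it follows that $\E J^2\le CR^{2(\alpha-2\nu)}$. Hence $\P(J>0)\ge(\E J)^2/\E J^2\ge c$.
\end{proof}

\section{Graphs of dimension four and higher}\label{S4}

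In this section $G$ is $(\alpha,\beta)$-regular with $\alpha\ge2\beta$, so that $\nu\ge\beta\ge2$. We use three consequences of \eqref{reg} from Grigor'yan and Telcs \cite{GT}, the third being the H\"older form of the Harnack inequality.
\begin{itemize}
\item[(A)] $\P^x(\xi_k=y)\le Ck^{-\alpha/\beta}$ for $k\ge1$.
\item[(B)] $\P^x(\max_{j\le k}|\xi_j-x|\ge r)\le C\exp\big(-c(r^\beta/k)^{1/(\beta-1)}\big)$.
\item[(C)] There is a $\kappa\in(0,1]$ such that, if $h$ is harmonic on $B(x,r)$ and $y\in B(x,r)$, then $|h(y)-h(x)|\le C(|x-y|/r)^\kappa\max_{B(x,r)}|h|$. In particular $G$ is Liouville.
\end{itemize}
We first show that long cycles are rare. The critical case adapts an argument of Lawler for $\Z^4$ \cite{La}.

\begin{lemma}\label{long}
For fixed $L$, $\P^o(\xi_i=\xi_k\text{ for some }i\le Lm,\ k\ge i+m)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Splitting the range of $i$ into blocks of length $\lfloor m/2\rfloor$ and renaming $m$, we see that it suffices to prove
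\[
\sup_x\P^x(\xi_i=\xi_k\text{ for some }i\le m,\ k\ge2m)\to0.
\]
By (A) this is at most $Cm^{2-\alpha/\beta}$, which settles the case $\alpha>2\beta$.

Let $\alpha=2\beta$ and fix $K>1$. By (B) and \eqref{reg} there is a $c_K>0$ such that $\P^x(g(x,\xi_j)<c_K/j)\le1/(2K)$ for all $x$ and $j\ge1$. By Markov's inequality, with probability at least $1-1/K$ these exceptional indices carry at most half of $\sum_{j=1}^\ell1/j$. Call $i$ \emph{good} if $\sum_{j=0}^\ell g(\xi_i,\xi_{i+j})\ge K$. We can thus choose $\ell$ so that, from any starting point, each $i$ is good with probability at least $1-1/K$.

Let $m\ge2\ell$. Given $\xi_0,\dots,\xi_{m+\ell}$, by (A) each vertex is visited on average at most $C/m$ times from time $2m$ on. So the probability of visiting $\xi_i$ from time $2m$ on, for some $i\le m$ that is not good, is at most $C/K$. Also, the number of pairs $i\le m+\ell$, $k\ge2m$ with $\xi_i=\xi_k$ has mean at most $C$. At the first time $k\ge2m$ at which $\xi_k=\xi_i$ for a good $i\le m$, its conditional mean is at least $K$. So such a time exists with probability at most $C/K$. As $C$ does not depend on $K$, the lemma follows.
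\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} for $\alpha\ge2\beta$]
We verify the hypothesis of Proposition \ref{glue}. Let $R$ be large. Since $g(\xi_k,z)$ is a supermartingale,
\begin{equation}\label{hit}
\P^x\big(\xi\text{ hits }B(z,r)\big)\le Cr^\nu g(x,z)\qquad(r\ge1).
\end{equation}

\emph{Step 1: the sign function.} Put $f=1\wedge R^\nu g(\cdot,o)$. There is a constant $K$ such that $f(x)=1$ for $|x|\le R/K+1$ and $f(x)<1/4$ for $|x|\ge KR-1$. Let $r=\lfloor R/N\rfloor$, where $N$ is a large constant. On a geodesic ray from $o$, let $z_i$ be the vertex with $|z_i|=ir$. Put
\[
f'=\max_{i\colon R/(2K)\le ir\le2KR}\big(1\wedge C_0r^\nu g(\cdot,z_i)\big).
\]
Here $C_0$, independent of $N$, is so large that the $i$th term equals $1$ on $B(z_i,2M_0r)$, with $M_0$ from \eqref{killed}. By the supermartingale inequality,
\begin{equation}\label{avoid}
\P^o\Big(\sup_kf'(\xi_k)>\tfrac12\Big)\le CN^{1-\nu}\le\tfrac12
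\end{equation}
once $N$ is large enough. Fix such an $N$ with $N\ge4KM_0$; constants may now depend on it. Write $\Phi=(f,f')$. Each truncated Green function above equals $1$ within distance $cR$ of its pole. So (C), and the energy bound stated after \eqref{equil}, give
\begin{equation}\label{Phi}
|\Phi(x)-\Phi(y)|\le C(|x-y|/R)^\kappa,\qquad\cE(f)+\cE(f')\le CR^\nu .
\end{equation}
For $z=(a,a')\in[1/2,3/4]^2$, let $s_z(x,y)=-1$ if $f(x)>a\ge f(y)$ (or the reverse) and both $f'(x)$ and $f'(y)$ exceed $a'$. All other edges are positive. Every edge leaving the finite set $\{f>a\}$ lies in the annulus $R/K\le|x|\le KR$.

\emph{Step 2: the total sign is random.} By \eqref{avoid}, $\P^o(\sgn_{s_z}(X)=1)\ge1/2$.

From $x\in B(z_i,r)$, the walk hits $B(z_{i+1},r)$ before leaving $D=B(z_{i+1},2M_0r)$ with probability at least $c$. Indeed $g_D(x,z_{i+1})\ge cr^{-\nu}$ by \eqref{killed}, while $g(\cdot,z_{i+1})\le Cr^{-\nu}$ on the sphere of radius $r$ about $z_{i+1}$. By \eqref{hit} there is an $I$, independent of $R$, such that from $B(z_I,r)$ the walk avoids $B(o,KR)$ with probability at least $1/2$.

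So, with probability at least $c^I/2$, the walk follows the balls $B(z_1,r),\dots,B(z_I,r)$ in this manner and then avoids $B(o,KR)$. On this event $f'=1$ at every site of the annulus that it visits. It crosses the boundary of $\{f>a\}$ an odd number of times, each time by a negative edge. Hence $|h_{s_z}(o)|\le\rho$ for a constant $\rho<1$ independent of $R$ and $z$.

\emph{Step 3: unsatisfied cycles are rare.} Fix $\epsilon>0$ and take $\lambda,\psi$ from Lemma \ref{cut}. Let $F_z=\{x\colon\|\Phi(x)-z\|_\infty\le\lambda\}$. On $F_z$ we have $f<1$, so $g(o,\cdot)\le CR^{-\nu}$ there. The function $u_z=\psi(\Phi-z)$ is finitely supported and equals $1$ on $F_z$. By \eqref{equil} and \eqref{Phi}, integrating over $z\in[1/2,3/4]^2$,
\begin{equation}\label{flux}
\int\P^o(\xi\text{ hits }F_z)\,dz\le CR^{-\nu}\int\cE(u_z)\,dz\le C\epsilon .
\end{equation}

Choose $\delta'>0$ so that the coordinates of $\Phi$ vary by at most $\lambda$ on sets of diameter $2\delta'R$. Take $L$ large, then $\delta$ small, then $R$ large, and put $m=\lceil\delta R^\beta\rceil$. Each of the following then has probability at least $1-\epsilon$.
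\begin{itemize}
\item[(i)] The chain avoids $B(o,KR)$ after time $LR^\beta$. By \eqref{hit} and (A), this fails with probability at most $CL^{-\nu/\beta}$.
\item[(ii)] $|\xi_{jm+i}-\xi_{jm}|\le\delta'R$ for all $j\le L/\delta$ and $i\le2m$. This follows from (B).
\item[(iii)] Every cycle starting by time $LR^\beta$ has length less than $m$. This is Lemma \ref{long}.
\end{itemize}
An unsatisfied cycle meets $B(o,KR)$, so under (i)--(iii) its diameter is at most $2\delta'R$. It crosses the boundary of $\{f>a\}$ an even number of times, so it uses both a negative and a positive edge of that boundary. Each of $f-a$ and $f'-a'$ therefore takes a positive and a nonpositive value on the cycle, and the cycle lies in $F_z$. By \eqref{flux}, some $z$ has $\uns(s_z)\le C\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

Let $G$ be transitive and Liouville, of degree $d$. We use the following classical facts.
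\begin{itemize}
\item[(D)] Either $|B(o,r)|\asymp r^D$ for an integer $D$, or $|B(o,r)|/r^D\to\infty$ for every $D$. In the first case $G$ is recurrent if $D\le2$, and two-sided Gaussian estimates make it $(D,2)$-regular if $D\ge3$ \cite[Sections 5 and 14]{Wo}.
\item[(E)] In the second case $G$ satisfies the isoperimetric inequality of every dimension. Dimension $10$ gives $p_t(x,y)\le Ct^{-5}$, and $\|u\|_{5/2}^2\le C\cE(u)$ for finitely supported $u$ \cite[Sections 4, 5 and 14]{Wo}.
\item[(F)] $G$ is amenable, and its automorphism group $\Gamma$ is unimodular \cite{KW}, \cite[Chapter 8]{LP}.
\end{itemize}
By (D), polynomial growth is covered by Theorem \ref{T2} and the recurrent case. We therefore assume (E), and verify the hypothesis of Proposition \ref{glue}. Below, $P_t$ is the semigroup of $X$. Constants $c,C$ depend only on $G$, and in particular not on the scale $n$.

\subsection*{Choice of a scale}

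By (E), $\capa(F)\ge c|F|^{4/5}$ for all finite $F$. By amenability there are sets $A_0$ with $|A_0|/\capa(A_0)$ arbitrarily large. Among finite sets with $|F|\ge|A_0|$, choose $A$ for which $\capa(F)/|F|^{4/5}$ is at most twice the infimum and at most its value at $A_0$. Put
\[
v=|A|,\qquad n=v/\capa(A),\qquad\phi=\phi_A,\qquad S=\{\phi>1/4\}.
\]
Then $n\ge|A_0|/\capa(A_0)$, so $n$ can be made arbitrarily large. We claim that for every nonempty finite $F$,
\begin{equation}\label{iso}
\capa(F)\ge\frac{|F|}{4n}\min\big\{1,(v/|F|)^{1/5}\big\}.
\end{equation}
For $|F|\ge v$ this follows from the choice of $A$, even with $2n$ in place of $4n$. For $|F|<v$, apply that case to a union of $\lceil v/|F|\rceil$ disjoint images of $F$ under $\Gamma$, and use subadditivity.

Since $\phi$ tends to $0$ at infinity, the test function $8(\phi-1/8)^+$ gives $\capa(S)\le64v/n$. By \eqref{iso}, $|S|\le Cv$.

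\begin{lemma}\label{ret}
For all $t>0$,
\[
\frac1v\sum_{x\in A}\P^x\big(X(u)\in S\text{ for some }u\ge t\big)\le C(n/t)^2 .
\]
\end{lemma}

\begin{proof}
We use Maz'ya's truncation and Nash's argument. Let $u\ge0$ be supported on at most $w$ sites, where $w\ge v$. The truncations $u_k=(u-2^{k-1})^+\wedge2^{k-1}$, $k\in\Z$, satisfy $4^{k-1}\capa(\{u>2^k\})\le\cE(u_k)$ and $\sum_k\cE(u_k)\le\cE(u)$. So \eqref{iso} gives
\[
\|u\|_2^2\le\sum_k4^{k+1}|\{u>2^k\}|\le Cn(w/v)^{1/5}\cE(u).
\]
Let $f=P_t1_A$ and $y(t)=\|f\|_2^2/v\le1$. Since $\|f\|_1=v$, the function $u=(f-y/4)^+$ has $\|u\|_2^2\ge vy/2$ and is supported on at most $4v/y$ sites. Hence $\cE(f)\ge cvy^{6/5}/n$. As $y'=-2\cE(f)/(dv)$, we obtain $y(t)\le C(n/t)^5$.

Now apply Cauchy--Schwarz for the positive semidefinite kernel $g$. By \eqref{equil},
\[
\langle1_A,P_t\phi\rangle^2=\langle P_t1_A,ge_A\rangle^2\le\langle e_A,ge_A\rangle\int_0^\infty v\,y(t+u/2)\,du\le Cv^2(n/t)^4 .
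\]
Finally, $\phi(X(\cdot))$ is a supermartingale, so the probability in the statement is at most $4P_t\phi(x)$.
\end{proof}

Let $\mu$ be the Haar measure of $\Gamma$, which is invariant on both sides by (F). Normalize it so that $\mu\{\gamma\colon\gamma x=y\}=1/v$ for all $x,y$. Under $\mu\otimes\P^o$ the path $\gamma X$ has distribution $v^{-1}\sum_x\P^x$. For an edge $\{x,y\}$, summing over all neighbours of $x$ shows that
\begin{equation}\label{edge}
\int(\phi(\gamma x)-\phi(\gamma y))^2\,\mu(d\gamma)\le2\cE(\phi)/v=2/n .
\end{equation}

We also need the following inequality of Lyons and Zheng \cite{LZ}: for bounded $u$,
\begin{equation}\label{LZ}
\sum_x\E^x\sup_{t\le T}|u(X(t))-u(x)|^2\le CT\cE(u).
\end{equation}
To recall why, let $M$ be the martingale part of $u(X(t))$ and $\hat M$ that of $u(X(T-t))$. Away from jump times, $2(u(X(t))-u(X(0)))=M_t-\hat M_T+\hat M_{T-t}$. The measure $\sum_x\P^x$ is invariant under time reversal and $\sum_x\E^xM_T^2=2T\cE(u)/d$, so Doob's inequality gives \eqref{LZ}.

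For a compact time interval $I$ put
\[
\osc_I(\gamma)=\sup_{t,u\in I}|\phi(\gamma X(t))-\phi(\gamma X(u))|,\qquad\omega(I)=\|\osc_I\|_{L^2(\mu)} .
\]

\begin{lemma}\label{mod}
If $|I|\ge1$ and $1\le p\le6$, then $\E\,\omega(I)^p\le C(|I|/n)^{p/2}$.
\end{lemma}

\begin{proof}
The quantity $\omega(I)$ is unchanged when an automorphism is applied to $X$, so we may take $I=[0,T]$. By \eqref{LZ}, $\E\,\omega(I)^2\le CT/n$. Choose $r=C\sqrt{T/n}$ so that $\P(\omega(I)>r)\le1/2$ and $r\ge\sqrt{2/n}$.

Let $\sigma_0=0$ and $\sigma_{i+1}=\inf\{t\ge\sigma_i\colon\omega([\sigma_i,t])>r\}$. The increments of $(\sigma_i)$ are i.i.d., and $\omega([\sigma_i,\sigma_{i+1}])\le2r$ by \eqref{edge}. Since $\omega$ is subadditive over adjacent intervals,
\[
\P(\omega(I)>2kr)\le\P(\sigma_k\le T)\le\P(\sigma_1\le T)^k\le2^{-k}.\qedhere
\]
\end{proof}

\subsection*{A random sign function}

Random translates of a finite set were used in \cite{BLPS} to cut amenable graphs into finite pieces. We use a version with random levels. Let $\Pi$ be a Poisson process on $\Gamma\times[1/2,3/4]$, whose intensity is $\theta\mu$ times the uniform law. The constant $\theta$ will be fixed in Lemma \ref{odd}. A point $(\gamma,a)\in\Pi$ defines a \emph{grain} and its \emph{core},
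\[
\{x\colon\phi(\gamma x)>a\}\quad\text{and}\quad\gamma^{-1}A .
\]
The grain contains its core and lies in $\gamma^{-1}S$. The law of this family is $\Gamma$-invariant, and each site lies in finitely many grains.

The \emph{type} $\tau(x)$ of a site is the set of points of $\Pi$ whose grains contain $x$. Let $U(x)$ be the union of the grains whose core contains $x$. It is a finite set, and whether $y\in U(x)$ depends only on $\tau(y)$. Give each unordered pair of distinct types an independent fair sign $\zeta$, and define the finite sign function
\begin{equation}\label{sdef}
s(x,y)=\begin{cases}\zeta(\{\tau(x),\tau(y)\})&\text{if }\tau(x)\ne\tau(y)\text{ and }\{x,y\}\cap U(o)\ne\emptyset,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
The next two lemmas show that the total sign is random and that unsatisfied cycles are rare. Expectations include the randomness of $\Pi$ and $\zeta$.

\begin{lemma}\label{odd}
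There are $\theta,c_0>0$ such that $\E[h_s(o)^2]\le1-c_0$ for all large $n$.
\end{lemma}

\begin{lemma}\label{rare}
For this $\theta$, $\E[\uns(s)]\to0$ as $n\to\infty$.
\end{lemma}

Together they finish the proof of Theorem \ref{T1}. Indeed, given $\epsilon>0$, for large $n$ we have $\E[h_s(o)^2+\uns(s)/\epsilon]\le1-c_0/2$. So some realization has $h_s(o)^2\le1-c_0/2$ and $\uns(s)\le\epsilon$, and Proposition \ref{glue} applies.

\begin{proof}[Proof of Lemma \ref{odd}]
Let $X$ and $Y$ be independent walks from $o$, independent of the grains and signs. Put $W(t)=X(t)$ and $W(-t)=Y(t)$ for $t\ge0$. By reversibility, the distribution of $\gamma W$ under $\mu\otimes\P$ is invariant under time shifts.

For distinct types $\tau,\tau'$, let $N(\tau,\tau')$ be the number of jumps of $W$ between a site of type $\tau$ and a site of type $\tau'$, in either direction. It is finite, because one of the two types is nonempty and grains are finite. Let $\mathcal M_t$ be the event that $U(W(t))$ contains a site whose type $\tau$ has $N(\tau,\tau')$ odd for some $\tau'$. The mean over $\zeta$ of $\sgn_s(X)\sgn_s(Y)$ is $0$ on $\mathcal M_0$ and $1$ otherwise. Thus
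\begin{equation}\label{second}
\E[h_s(o)^2]=1-\P(\mathcal M_0).
\end{equation}
Now $\P(\mathcal M_t\mid W)=F(W(t+\cdot))$ for a $\Gamma$-invariant function $F$, and $\mu\{\gamma\colon\gamma W(t)\in A\}=1$. Therefore
\[
\P(\mathcal M_t)=\int\E\big[F(\gamma W(t+\cdot));\,\gamma W(t)\in A\big]\,\mu(d\gamma),
\]
which does not depend on $t$.

Let $k$ be a large integer, $\theta=12\log k$ and $T=k^3n$, and assume $n\ge k^2$. Split $[-T,T]$ into $2k^5$ intervals $I_j=[t_j,t_{j+1}]$ of length $n/k^2$. Let $U$ be the union of the sets $U(W(t_j))$. We show that with high probability
\begin{itemize}
\item[(i)] $W(t)\in U$ for all $t\in[-T,T]$;
\item[(ii)] no grain whose core contains some $W(t_j)$ is visited both during $(-\infty,-T]$ and during $[T,\infty)$.
\end{itemize}

Define $\omega$ for $W$ as it was defined for $X$. By Lemma \ref{mod}, $\P(\omega(I_j)>1/6)\le Ck^{-6}$. If $\omega(I_j)\le1/6$, then the set of $\gamma$ with $\gamma W(t_j)\in A$ and $\osc_{I_j}(\gamma)<1/4$ has measure at least $1/2$. The grain of any such $\gamma$ contains $W(I_j)$. So (i) fails with probability at most $2k^5(Ck^{-6}+e^{-\theta/2})\le C/k$.

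A grain violating (ii) for a given $j$ is visited at a time at distance at least $T$ from $t_j$. By Lemma \ref{ret}, the expected number of such grains, summed over $j$, is at most $Ck^5\theta k^{-6}$. Fix $k$, independently of $n$, so that (i) and (ii) hold together with probability at least $1/2$.

Suppose they hold. Since $W(T)\in U$ and $U$ is finite, $W$ jumps between $U$ and $U^c$ an odd number of times after time $T$. Membership of $U$ depends only on the type. So there are a type $\tau$ occurring in $U$ and a type $\tau'$ occurring outside $U$ with an odd number of jumps between them after time $T$. By (i) there are no such jumps during $[-T,T]$. All sites of type $\tau$ lie in one of the grains in (ii), so there are none before $-T$ either. Hence $N(\tau,\tau')$ is odd, and $\mathcal M_{t_j}$ occurs for some $j$. It follows that $\P(\mathcal M_0)\ge1/(4k^5)$, and \eqref{second} concludes the proof.
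\end{proof}

\begin{proof}[Proof of Lemma \ref{rare}]
Constants may now depend on $\theta$. Fix $L\ge1$ and $\delta\in(0,1)$, and assume $\delta n\ge1$. For $0\le j\le L/\delta$ let $J_j=[j\delta n,(j+2)\delta n]$. A grain is \emph{crossed} in $J_j$ if $X(J_j)$ meets both the grain and its complement. Consider the events
\begin{itemize}
\item[$\mathcal B_1$:] $X$ visits $U(o)$ after time $Ln$;
\item[$\mathcal B_2$:] $X(t)=X(u)$ for some $t\le Ln$ and $u\ge t+\delta n$;
\item[$\mathcal B_3$:] the grains of two distinct points of $\Pi$ are crossed in the same $J_j$.
\end{itemize}
If none of them occurs, $X$ traverses no unsatisfied cycle. Indeed, such a cycle must meet $U(o)$, so it starts by time $Ln$ and is contained in some $J_j$. It then visits at most two types. It makes an even number of jumps between them, and by \eqref{sdef} these all have the same sign, while its other jumps are positive.

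By Lemma \ref{ret}, $\P(\mathcal B_1)\le CL^{-2}$. Applying the Markov property at time $0$ and at the jump times up to $Ln$, and using (E),
\[
\P(\mathcal B_2)\le(1+Ln)\int_{\delta n}^\infty p_t(o,o)\,dt\le C(1+Ln)(\delta n)^{-4}.
\]

To bound $\P(\mathcal B_3)$, fix $\epsilon>0$ and take $\lambda,\psi$ from Lemma \ref{cut}. Write $\osc_j$ and $\omega_j$ for $\osc_{J_j}$ and $\omega(J_j)$. If $(\gamma,a)$ is crossed in $J_j$, then $a$ lies between the extreme values of $\phi(\gamma X)$ on $J_j$. We estimate the expected number of pairs $(\gamma,a)$, $(\gamma',a')$ crossed in a common $J_j$ by the Mecke formula, in two cases.

\emph{Case 1: one of the two oscillations, say $\osc_j(\gamma)$, exceeds $\lambda$.} Given $X$, the intensity of such crossed points $(\gamma,a)$ is at most
\[
C\int\osc_j1\{\osc_j>\lambda\}\,d\mu\le C\omega_j^2/\lambda.
\]
Any crossed point $(\gamma',a')$ has $\gamma'X(j\delta n)\in S$ or $\osc_j(\gamma')>1/4$. By Cauchy--Schwarz and $|S|\le Cv$, their intensity is at most $C(\omega_j+\omega_j^2)$. By Lemma \ref{mod}, this case contributes at most
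\[
C\lambda^{-1}\sum_j\E[\omega_j^3+\omega_j^4]\le CL\delta^{1/2}/\lambda .
\]

\emph{Case 2: both oscillations are at most $\lambda$.} Write $\gamma'=\chi\gamma$ and $z=(a,a')$, and put
\[
u_{\chi,z}(x)=\psi\big((\phi(x),\phi(\chi x))-z\big).
\]
Then $u_{\chi,z}(\gamma X(t))=1$ for some $t\le3Ln$. By the right invariance of $\mu$ and by \eqref{LZ}, the expected number of pairs with this property is at most
\begin{equation}\label{case2}
\frac Cv\int\mu(d\chi)\int_{[1/2,3/4]^2}\Big(\|u_{\chi,z}\|_2^2+Ln\,\cE(u_{\chi,z})\Big)dz .
\end{equation}
The function $u_{\chi,z}$ vanishes outside $S\cap\chi^{-1}S$, and $\mu\{\chi\colon\chi x\in S\}=|S|/v\le C$. So the double integral of $\|u_{\chi,z}\|_2^2$ is at most $C\epsilon v$. By Lemma \ref{cut}, an edge $\{x,y\}$ contributes to $\int\cE(u_{\chi,z})\,dz$ at most
\[
\epsilon\,(\phi(x)-\phi(y))^2\,1\{\chi x\in S\text{ or }\chi y\in S\}+\epsilon\,(\phi(\chi x)-\phi(\chi y))^2\,1\{x\in S\text{ or }y\in S\}.
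\]
Integrate over $\chi$ and sum over edges. The first term gives at most $C\epsilon\,\cE(\phi)=C\epsilon v/n$. By \eqref{edge}, the second gives at most $C\epsilon|S|/n\le C\epsilon v/n$. Hence \eqref{case2} is at most $CL\epsilon$.

We have shown that
\[
\limsup_{n\to\infty}\E[\uns(s)]\le C\big(L^{-2}+L\epsilon+L\delta^{1/2}/\lambda\big).
\]
Let $\delta\to0$, then $\epsilon\to0$, then $L\to\infty$.
\end{proof}

\section{Proofs of Theorem \ref{T3} and Proposition \ref{P1}}\label{S6}

We use two properties of a nonamenable hyperbolic graph of bounded degree.
\begin{itemize}
\item[(G)] There is an integer $\ell_0\ge1$ such that, if $(x_i)$ and $(y_i)$ are geodesics from a common point to two adjacent points, kept constant after their ends, then $|x_i-y_i|\le\ell_0$ for all $i$. This is a standard consequence of thin triangles.
\item[(A$'$)] (Ancona's inequality \cite{An}, \cite[Section 27]{Wo}.) There is a $C_1$ such that $g(x,y)\le C_1\P^x(X\text{ hits }z)\,g(z,y)$ whenever $z$ lies on a geodesic from $x$ to $y$.
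\end{itemize}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\ell=2\ell_0+2$. Let $F$ be the set of sites lying on an unsatisfied cycle of length at most $\ell$, and $T_F$ its hitting time. Suppose that $F$ is a.s.\ visited at arbitrarily late times. Since degrees are bounded, the conditional Borel--Cantelli lemma shows that the walk a.s.\ traverses infinitely many unsatisfied cycles of length at most $\ell$. The model is then ergodic by Lemma \ref{erg}. It remains to prove that otherwise it is not ergodic.

In that case L\'evy's $0$--$1$ law gives $\P^{X(t)}(T_F<\infty)\to0$ with positive probability. We may therefore move the root so that $C_1\P^o(T_F<\infty)\le1/3$. For each $x$, fix a geodesic from $o$ to $x$ and let $\sigma(x)$ be its sign. Let $B$ be the set of $x$ whose geodesic meets $F$.

If $x\in B$ and $z\in F$ lies on its geodesic, then (A$'$) gives
\[
g(o,x)\le C_1\P^o(X\text{ hits }z)\,g(z,x)\le C_1\E^o\big[g(X(T_F),x);\,T_F<\infty\big].
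\]
The second inequality holds because time spent at $x$ after hitting $z$ is spent after $T_F$. For finite $B'\subset B$, sum this against $e_{B'}(x)$. By \eqref{equil} we get $\P^o(X\text{ hits }B')\le C_1\P^o(T_F<\infty)$. So $X$ avoids $B$ with probability at least $2/3$.

Let $x,y\notin B$ be adjacent, with geodesics $(x_i)$ and $(y_i)$. Join each $x_i$ to $y_i$ by a shortest path. By (G), this splits the cycle formed by the two geodesics and the edge $\{x,y\}$ into cycles of length at most $\ell$. Each passes through some $x_i\notin F$, so each has sign $1$. Hence $s(x,y)=\sigma(x)\sigma(y)$.

It follows that $\sgn(X^t)\sigma(X(t))=1$ for all $t$ on the event that $X$ avoids $B$. Thus $Q_t\sigma(o)\ge1/3$ for all $t$, and by Lemma \ref{erg} the model is not ergodic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Take a sign function on $\Z^4$ given by Theorem \ref{T2}. Copy it onto every $\Z^4$-fibre of $H\times\Z^4$, and make the $H$-edges positive. Unsatisfied cycles of the walk then project to unsatisfied cycles of its $\Z^4$-coordinate. The two coordinates are independent constant rate random walks. Conditioning on the $H$-coordinate therefore transfers property (iii) of Lemma \ref{erg} from $\Z^4$ to the product.
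\end{proof}

\begin{thebibliography}{99}

\bibitem{An} {\sc Ancona, A.} (1988) Positive harmonic functions and hyperbolicity. In {\em Potential Theory: Surveys and Problems}, Lecture Notes in Math.\ {\bf 1344}, Springer, 1--23.

\bibitem{AMM} {\sc Andjel, E., Maillard, G. and Mountford, T.S.} (2007) Ergodic behaviour of ``signed voter models''. arXiv:0709.3468.

\bibitem{AV} {\sc Astoquillca, J. and Valesin, D.} (2026) Ergodicity of the voter model with dynamic anti-voter bonds. arXiv:2604.10051.

\bibitem{Ba1} {\sc Barlow, M.T.} (2004) Which values of the volume growth and escape time exponent are possible for a graph? {\em Rev. Mat. Iberoamericana} {\bf 20}, 1--31.

\bibitem{Ba2} {\sc Barlow, M.T.} (2017) {\em Random Walks and Heat Kernels on Graphs.} Cambridge University Press.

\bibitem{BLPS} {\sc Benjamini, I., Lyons, R., Peres, Y. and Schramm, O.} (1999) Group-invariant percolation on graphs. {\em Geom. Funct. Anal.} {\bf 9}, 29--66.

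\bibitem{GLS} {\sc Gantert, N., L\"owe, M. and Steif, J.E.} (2005) The voter model with anti-voter bonds. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 41}, 767--780.

\bibitem{GT} {\sc Grigor'yan, A. and Telcs, A.} (2001) Sub-Gaussian estimates of heat kernels on infinite graphs. {\em Duke Math. J.} {\bf 109}, 451--510.

\bibitem{KW} {\sc Kaimanovich, V.A. and Woess, W.} (2002) Boundary and entropy of space homogeneous Markov chains. {\em Ann. Probab.} {\bf 30}, 323--363.

\bibitem{La} {\sc Lawler, G.F.} (1991) {\em Intersections of Random Walks.} Birkh\"auser, Boston.

\bibitem{LP} {\sc Lyons, R. and Peres, Y.} (2016) {\em Probability on Trees and Networks.} Cambridge University Press.

\bibitem{LZ} {\sc Lyons, T.J. and Zheng, W.} (1988) A crossing estimate for the canonical process on a Dirichlet space and a tightness result. {\em Ast\'erisque} {\bf 157--158}, 249--271.

\bibitem{MM} {\sc Maillard, G. and Mountford, T.S.} (2013) Ergodic behaviour of ``signed voter models''. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 49}, 13--35.

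\bibitem{Mat} {\sc Matloff, N.S.} (1977) Ergodicity conditions for a dissonant voting model. {\em Ann. Probab.} {\bf 5}, 371--386.

\bibitem{Sa} {\sc Saada, E.} (1995) Un mod\`ele du votant en milieu al\'eatoire. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 31}, 263--271.

\bibitem{Wo} {\sc Woess, W.} (2000) {\em Random Walks on Infinite Graphs and Groups.} Cambridge University Press.

\end{thebibliography}
\end{document}
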